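\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=30mm]{geometry}
\usepackage{mathtools,amssymb,booktabs,enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathsf V}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em,itemsep=3pt}

\title[Finite commutative directoids]
{The finite basis problem for finite commutative directoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{08B05, 06A12, 03C05, 20N02}
\keywords{Commutative directoid, variety, identity, finite basis problem,
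inherently nonfinitely based algebra}

\begin{document}

\begin{abstract}
We solve the finite basis problem for finite commutative directoids.
Such an algebra is finitely based if and only if it lies in the variety
generated by the nonassociative commutative directoid of order four,
and this condition is expressed by two identities in four variables.
We also construct an inherently nonfinitely based commutative directoid
of order seven and show that there is no smaller one. This settles the
existence question that was reopened when Je\v{z}ek and McNulty refuted
a proposed example of order six. Finally, we give a commutative
directoid of order five that lies in the variety of no finitely based
finite groupoid. The proofs use sparse random set systems, expander
graphs and finite quotients of a free group.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{commutative directoid} is a groupoid, that is, an algebra with
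one binary operation, satisfying
\[
xx\approx x,\qquad xy\approx yx,\qquad x((xy)z)\approx(xy)z.
\]
It is partially ordered by putting $u\leq v$ when $uv=v$, and $uv$ is
always an upper bound of $u$ and $v$. Conversely, an up-directed poset
becomes a commutative directoid once an upper bound is chosen for each
unordered pair of incomparable elements; the product of two comparable
elements is the larger one. Semilattices are the commutative directoids
in which every product is a join.

We write $\V(A)$ for the variety generated by an algebra $A$, and call
$A$ \emph{finitely based} if finitely many identities define $\V(A)$.
A finite groupoid $A$ is \emph{strongly nonfinitely based} if no finite
groupoid $R$ with $A\in\V(R)$ is finitely based. It is \emph{inherently
nonfinitely based} if it has the stronger property of lying in no
finitely based locally finite variety.

Table~\ref{tab:small} defines six commutative directoids. Each has two
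elements $1<\infty$ above all its other elements. The subscript is the
order of the algebra. The names of elements are not constant symbols.

\begin{table}[ht]
\centering
\caption{Six commutative directoids.}
\label{tab:small}
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{clll}
\toprule
 & elements below $1$ & their order & products of incomparable elements\\
\midrule
$D_4$ & $a,b$ & antichain & $ab=\infty$\\
$D_5$ & $0,a,b$ & $0<a,b$ & $ab=\infty$\\
$D_7$ & $0,p,q,a,b$ & $0<p,q<a,b$ & $pq=a$, \ $ab=\infty$\\
$E_5$ & $p,a,b$ & $p<a$ & $pb=1$, \ $ab=\infty$\\
$E_6$ & $p,q,a,b$ & $p,q<a$ & $pq=1$, \ $pb=qb=ab=\infty$\\
$E_7$ & $p,q,a,d,b$ & $p,q<a,d$ & $pq=d$, \ $ad=1$, \ $pb=qb=ab=db=\infty$\\
\bottomrule
\end{tabular}
\end{table}

Je\v{z}ek and Quackenbush~\cite{JQ} introduced directoids in 1990 and
began the study of their varieties. Hajilarov~\cite{Haj} asserted that
a certain commutative directoid of order six is inherently nonfinitely
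based. As reported by Owens~\cite{Owens}, unpublished work of Je\v{z}ek
and McNulty refuted this assertion: they found a commutative directoid
of order five that is nonfinitely based, but not inherently so, and
whose variety contains Hajilarov's example. Owens constructed an
inherently nonfinitely based locally finite variety of commutative
directoids, which left the following question open.
\begin{quote}
\itshape
Is there a finite commutative directoid that is inherently nonfinitely
based?
\end{quote}

We answer this question, and we also determine all finitely based
finite commutative directoids. Unbracketed products are associated to
the left, so that $xyz=(xy)z$. For terms $s$ and $t$, the inequality
$s\preccurlyeq t$ stands for the identity $st\approx t$.

\begin{theorem}\label{thm:main}
For a finite commutative directoid $R$, the following are equivalent:
\begin{enumerate}
\item $R$ is finitely based;
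\item $R\in\V(D_4)$;
\item $R$ satisfies
\begin{equation}\label{eq:basis}
xyz\preccurlyeq w(xy)(xz),\qquad wxyz\preccurlyeq xy(wxy)z.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:inherent}
The commutative directoid $D_7$ is inherently nonfinitely based. No
commutative directoid of order at most six has this property.
\end{theorem}

\begin{theorem}\label{thm:strong}
The commutative directoid $D_5$ is strongly nonfinitely based.
\end{theorem}

By Theorem~\ref{thm:main}, the finite basis property of a finite
commutative directoid can be tested in polynomial time. For arbitrary
finite algebras it is undecidable, by McKenzie's theorem~\cite{McK}.
In Theorem~\ref{thm:strong} the finite groupoids $R$ with
$D_5\in\V(R)$ need not be commutative or idempotent. We have not seen
the work of Je\v{z}ek and McNulty, and their example may well be $D_5$.
We claim no novelty for the ordinary nonfinite basis property of $D_5$,
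for its failure to be inherently nonfinitely based, or for the
elementary properties of $D_4$.

To show that an algebra $R$ is nonfinitely based, we build a directoid
outside $\V(R)$ whose subalgebras with few generators lie in $\V(R)$.
Two of the four cases of Theorem~\ref{thm:main} use a technique of
Wang, Yin and Wang~\cite{WYW}, developed for additively idempotent
semirings; see also Yue and Shao~\cite{YS}. It provides a family of sets
that reproduces all long products in a finite semigroup, although its
small subfamilies have a private point in each member. The third case
uses two expander graphs on one vertex set. The fourth uses graphs of
large girth and chromatic number, much as Jackson, Ren and
Zhao~\cite{JRZ} use hypergraphs. For Theorem~\ref{thm:inherent} we wrap
an infinite array around a finite group. Wrapping constructions are
familiar from the shift-automorphism method of Baker, McNulty and
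Werner~\cite{BMW}.

Section~\ref{sec:prelim} gives tests for membership in a variety.
Section~\ref{sec:four} axiomatizes $\V(D_4)$ and finds the obstructions
to its identities. The combinatorial constructions are in
Section~\ref{sec:sparse}, and Section~\ref{sec:sets} turns them into
directoids. Section~\ref{sec:local} treats local finiteness. The three
theorems and their consequences are deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

From now on, \emph{directoid} means commutative directoid. We put
$[N]=\{1,\ldots,N\}$ and refer to~\cite{BS} for universal algebra. An
algebra \emph{divides} $R$ if it is a homomorphic image of a subalgebra
of $R$.

A directoid $A$ is \emph{capped} if it has a greatest element $\infty$
and $A^\circ=A\setminus\{\infty\}$ has a greatest element $1$. A pair
$u,v\in A^\circ$ is \emph{bad} if $uv=\infty$. If $c$ is an element of
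a directoid $R$ and is not its greatest element, then the nonempty set
$\{u:u\nleq c\}$ absorbs products. Collapsing it to a point $\infty$
gives a capped quotient $R_c$ of $R$ in which $1=c$.

An algebra $B$ is \emph{$n$-locally in} a variety $\W$ if all its
subalgebras with at most $n$ generators belong to $\W$. It then
satisfies every identity of $\W$ in at most $n$ variables. Hence $\W$
is nonfinitely based if, for every $n\geq1$, some $B\notin\W$ is
$n$-locally in $\W$. An \emph{$n$-piece} of a capped directoid is a
subalgebra generated by $1$, $\infty$ and at most $n$ further elements.
It suffices to check that the $n$-pieces belong to $\W$.

Let $A$ and $D$ be capped. A \emph{partial homomorphism} from $A$ into
$D$ is a map $\varphi:A^\circ\to D^\circ$ such that
$\varphi(uv)=\varphi(u)\varphi(v)$ whenever $uv\neq\infty$. It
\emph{detects} a bad pair $u,v$ if $\varphi(u)\varphi(v)=\infty$.

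\begin{lemma}\label{lem:member}
Let $\W$ be a variety containing $D_4$, and let $A$ be a capped
directoid. Suppose that the partial homomorphisms from $A$ into capped
directoids in $\W$ separate the elements of $A^\circ$ and detect all
bad pairs. Then $A\in\W$.
\end{lemma}

\begin{proof}
Choose a separating and detecting family
$\varphi_i:A^\circ\to H_i^\circ$ with $H_i\in\W$. We may assume that it
is nonempty, by including the constant map onto $1\in D_4$. Let
$\Phi:A^\circ\to\prod H_i$ be the induced injection, and let $Z$ be the
set of tuples having a coordinate $\infty$. The set $Z$ absorbs
products and is disjoint from $\Phi(A^\circ)$. The product
$\Phi(u)\Phi(v)$ lies in $Z$ if $u,v$ is bad, and equals $\Phi(uv)$
otherwise. Thus $\Phi(A^\circ)\cup Z$ is a subalgebra, and collapsing
$Z$ gives a copy of $A$.
\end{proof}

Every algebra in Table~\ref{tab:small} contains $D_4$ as a subalgebra.
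Call $u\in A^\circ$ \emph{closed} if $v,w\leq u$ and $vw\neq\infty$
imply $vw\leq u$.

\begin{lemma}\label{lem:closed}
Let $u$ and $v$ be distinct closed elements of a capped directoid.
\begin{enumerate}
\item A partial homomorphism into $D_4$ separates $u$ and $v$.
\item If $u'v'=\infty$ for all $u'\leq u$ and $v'\leq v$, then a partial
homomorphism into $D_4$ detects the pair $u,v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), assume that $v\nleq u$. Send the elements $w\leq u$ to $a$ and
all others to $1$. For (ii), note that $u$ and $v$ have no common lower
bound. Send the elements $w\leq u$ to $a$, the elements $w\leq v$ to
$b$, and all others to $1$. If $ww'\neq\infty$, then either both factors
are sent to $a$, or both are sent to $b$, or one is sent to $1$. The
product is then sent to $a$, $b$ or $1$, respectively.
\end{proof}

Maps into $D_5$ will be obtained as follows. Let $e$ and $f$ be distinct
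points of a set $U$. For every set $W$ that does not satisfy
$\{e,f\}\subseteq W\subseteq U$, define $\chi(W)\in D_5^\circ$ by
\begin{equation}\label{eq:chi}
\chi(W)=
\begin{cases}
1&\text{if }W\nsubseteq U,\\
a&\text{if }e\in W\subseteq U,\\
b&\text{if }f\in W\subseteq U,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Then $\chi(W\cup W')=\chi(W)\chi(W')$ whenever all three values are
defined.

A directoid satisfies the \emph{rule} $t_1,\ldots,t_M\vdash t$ if, under
every assignment, each common upper bound of the values of the terms
$t_i$ is an upper bound of the value of $t$. This is equivalent to the
identity $t\preccurlyeq wt_1\cdots t_M$, where $w$ is a new variable.
The rule fails in a capped directoid if some assignment gives the value
$\infty$ to $t$ but to none of the $t_i$.

\begin{lemma}\label{lem:select}
Let $R$ be a finite groupoid. Suppose that, under each assignment in
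$R$, the term $t$ has the same value as one of $t_1,\ldots,t_M$. Then
every directoid in $\V(R)$ satisfies $t_1,\ldots,t_M\vdash t$.
\end{lemma}

\begin{proof}
Let $T$ be the semigroup of all maps $R\to R$, composed from left to
right. The free semigroup $F$ of $\V(T)$ on $z_1,\ldots,z_M$ is finite.
Choose a word $e$ representing an idempotent in its minimal ideal. Then
$eFe$ is a finite group with identity $e$. If $k$ is its order, then
$T$ satisfies $(ez_ie)^k\approx e$ for every $i\in[M]$.

Put $t_0=t$ and take a new variable $w$. For a word
$f=z_{i_1}\cdots z_{i_s}$ in $z_0,\ldots,z_M$, let $w*f$ be the groupoid
term $wt_{i_1}\cdots t_{i_s}$. Under each assignment in $R$, right
multiplication by $t_0$ coincides with right multiplication by some
$t_i$ with $i\geq1$. Therefore
\[
R\models w*(ez_0e)^k\approx w*e.
\]
In a directoid satisfying this identity, assign to $w$ a common upper
bound $c$ of $t_1,\ldots,t_M$. The right side has value $c$, and the
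left side is an upper bound of $t$.
\end{proof}

\section{The variety generated by \texorpdfstring{$D_4$}{D4}}
\label{sec:four}

Consider the following conditions on a directoid.
\begin{enumerate}
\item[(L)] If $u$ and $v$ have a common lower bound, then $uv$ is their
join.
\item[(M)] If $u\leq v\leq c$ and $uz\leq c$, then $vz\leq c$.
\item[(J)] If $p,q\leq y$, then $yz\leq pqyz$ for every $z$.
\end{enumerate}
Condition (L) is the rule $xy,xz\vdash(xy)(xz)$. Conditions (M) and (J)
are equivalent to the first and second identities in~\eqref{eq:basis},
respectively. Taking $u\leq z$ in (M) shows that (M) implies (L).

\begin{proposition}\label{prop:basis}
A directoid belongs to $\V(D_4)$ if and only if it satisfies
\textup{(M)} and \textup{(J)}.
\end{proposition}

\begin{proof}
Condition (M) is automatic if $v$ and $z$ are comparable or $v$ is
minimal. Condition (J) is automatic if $y$ and $z$ are comparable or $y$
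is minimal. Hence both hold in $D_4$.

Let $A$ satisfy (M) and (J). It is enough to show that an inequality
$s\preccurlyeq t$ failing in $A$ also fails in $D_4$. Fix an assignment
witnessing the failure, write $\bar r$ for the value of a term $r$, and
put $c=\bar t$. If a variable of $s$ has value not below $c$, then it
does not occur in $t$. In this case assign $\infty\in D_4$ to it and $1$
to the other variables.

Otherwise, call a pair $(y,z)$ \emph{$c$-bad} if $y,z\leq c$ and
$yz\nleq c$. The term $s$ has a subterm $s_1s_2$ such that
$(\bar s_1,\bar s_2)$ is $c$-bad. By (L), the terms $s_1$ and $s_2$
have no common variable. In $D_4$, assign $a$ to the variables of
$s_1$, $b$ to those of $s_2$, and $1$ to the others. Then $s$ has value
$\infty$. Suppose that $t$ does too. Up to the order of the factors,
$t$ then has a subterm $r_1r_2$ in which $r_i$ uses only variables of
$s_i$. In $A$ we have $\bar r_1\bar r_2\leq c$.

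We claim that if $(y,z)$ is $c$-bad, $\bar r\leq c$, and every variable
of $r$ has value at most $y$, then there is a $c$-bad pair $(y',z)$ with
$y'\geq y,\bar r$. For a variable $r$, take $y'=y$. For $r=r'r''$, two
applications of the induction hypothesis give a $c$-bad pair $(y_1,z)$
with $y_1\geq y,\bar r',\bar r''$. Put $y'=\bar ry_1$. Then $y'\leq c$
by (L), and $y_1z\leq y'z$ by (J). This proves the claim.

Apply the claim to each entry of $(\bar s_1,\bar s_2)$ in turn. We
obtain a $c$-bad pair $(u,v)$ with $u\geq\bar r_1$ and $v\geq\bar r_2$.
But $\bar r_1\bar r_2\leq c$, so two applications of (M) give
$uv\leq c$, a contradiction. Thus $s\preccurlyeq t$ fails in $D_4$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $R$ satisfy \textup{(L)}, and let $c\in R$. Let $P$ and $Q$ be
subalgebras contained in $\{u:u\leq c\}$, each having a least and a
greatest element. Suppose that the product of the two greatest elements
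is not below $c$. Then $P$ and $Q$ are disjoint semilattices, and the
following capped directoid $[P,Q]$ divides $R$. Its underlying set is
the disjoint union $P\cup Q\cup\{1,\infty\}$, it has $P$ and $Q$ as
subalgebras, and the product of $p\in P$ and $q\in Q$ is $1$ if
$pq\leq c$ in $R$, and is $\infty$ otherwise.
\end{lemma}

\begin{proof}
By (L), both $P$ and $Q$ are semilattices, and their greatest elements
have no common lower bound. In particular, no element of $P$ is
comparable with an element of $Q$. Work in $R_c$, and let $H$ consist of
the elements of $R_c^\circ$ above both least elements. Then $H$ contains
$c$ and every product $pq\neq\infty$ with $p\in P$ and $q\in Q$, and it
is disjoint from $P\cup Q$. Condition (L) gives
$H(P\cup Q\cup H)\subseteq H$. Collapsing $H$ in the subalgebra
$P\cup Q\cup H\cup\{\infty\}$ yields $[P,Q]$.
\end{proof}

\begin{lemma}\label{lem:divisors}
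Let $R$ be a directoid.
\begin{enumerate}
\item If \textup{(L)} fails, then $D_5$ divides $R$.
\item If \textup{(L)} holds and \textup{(M)} fails, then $E_5$ divides $R$.
\item If \textup{(M)} holds and \textup{(J)} fails, then $E_6$ or $E_7$
divides $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $o\leq u,v\leq c$ and $uv\nleq c$, then $\{o,u,v,c,\infty\}$ is a
copy of $D_5$ in $R_c$. This proves (i). For (ii), take $u,v,z,c$
violating (M), and apply Lemma~\ref{lem:glue} with $P=\{u,v\}$ and
$Q=\{z\}$.

For (iii), take $p,q,y,z$ violating (J). Put $d=pq$ and $c=dyz$, and
work in $R_c$, where $yz=\infty$. We have $d\nleq y$, so $p$ and $q$ are
incomparable and lie strictly below $d$ and $y$. By (M),
$pz=qz=\infty$. Put
\[
\begin{array}{lll}
Z=\{p,q,y,z\},&H=\{u\in R_c^\circ:u\geq d\}&\text{if }dz\neq\infty,\\[2pt]
Z=\{p,q,d,y,z\},&H=\{u\in R_c^\circ:u\geq dy\}&\text{if }dz=\infty.
\end{array}
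\]
In the second case $d\neq dy$, since $dyz=c$. In both cases the listed
elements of $Z$ are distinct and lie outside $H$. Moreover,
$Hz\subseteq H$ by (M). For every other $u\in Z\cup H$ we have
$Hu\subseteq H$ by (L), because $p$ or $q$ is a common lower bound of
the factors. Collapsing $H$ in the subalgebra $Z\cup H\cup\{\infty\}$
gives $E_6$ in the first case and $E_7$ in the second, with $a=y$ and
$b=z$.
\end{proof}

\section{Sparse families of sets and pairs of graphs}\label{sec:sparse}

A \emph{private point} of a member of a family of sets is a point that
belongs to it and to no other member. The next lemma is an
order-preserving form of~\cite[Lemma~4.3]{WYW}. We keep the sampling
argument of that paper and replace its use of semilinear sets by a
pumping argument.

\begin{lemma}\label{lem:cover}
Let $T$ be a finite monoid and let $m\geq1$. There are an integer $N$
and a family $\F$ of nonempty proper subsets of $[N]$ such that
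\begin{enumerate}
\item in every subfamily of at most $m$ members, each member has a
private point;
\item for every $\nu:[N]\to T$, some $\{i_1<\cdots<i_s\}\in\F$ satisfies
\begin{equation}\label{eq:realize}
\nu(i_1)\cdots\nu(i_s)=\nu(1)\cdots\nu(N).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=|T|$ and $t=4r+5$, and choose a multiple $k$ of $r!$ with $k>mt$.
Let $\Omega$ consist of the subsets of $[N]$ whose sizes lie between $k$
and $k+2r$. Below, $N$ is large and all constants depend only on $r$
and $k$.

Fix $\nu$, and put $\pi_i=\nu(1)\cdots\nu(i)$, where $\pi_0$ is the
identity. Among any $r+1$ consecutive $\pi_i$, two coincide. Hence there
are $\lfloor N/r\rfloor$ disjoint intervals $\{i+1,\ldots,j\}$ with
$1\leq j-i\leq r$ and $\pi_i=\pi_j$. Record for each of them the element
$\pi_i$ and the word spelled by $\nu$ on the interval. There are at most
$r^{r+2}$ possible records. So we can keep
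$h\geq\lfloor N/r\rfloor r^{-r-2}$ intervals having the same element
$\pi$ and the same word $u$. Note that $\pi u=\pi$ in $T$.

Choose a smallest set $E'$ of positions before the first kept interval
whose ordered product is $\pi$. Its partial products, including the
empty one, are distinct, so $|E'|<r$. In the same way there is a set
$E''$ of fewer than $r$ positions after the last kept interval whose
ordered product $\tau$ satisfies $\pi\tau=\pi_N$. Now select any $k$ of
the kept intervals. From the $j$th of these, take a position carrying
the $j$th letter of $u^{k/|u|}$. Together with $E'$ and $E''$, these
positions form a member of $\Omega$ with product
$\pi u^{k/|u|}\tau=\pi_N$.

Thus at least $\binom hk$ members of $\Omega$
satisfy~\eqref{eq:realize}. Since $|\Omega|=O(N^{k+2r})$, a uniformly
random member does so with probability at least $\varepsilon N^{-2r}$,
where $\varepsilon>0$ does not depend on $\nu$ or $N$.

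Let $\F$ consist of $M=N^{2r+2}$ independent uniform samples from
$\Omega$. Condition (ii) fails with probability at most
$r^N\exp(-\varepsilon N^2)$. A sample contains a given $t$-element set
with probability $O(N^{-t})$. Hence the probability that some two
samples share $t$ points is $O(M^2N^{-t})=O(N^{-1})$. For large
$N>k+2r$ there is therefore an outcome in which (ii) holds and all
pairwise intersections have fewer than $t$ points. As $k>mt$, condition
(i) holds as well.
\end{proof}

The second construction uses two standard results on finite graphs.
First, there are constants $d$ and $\delta>0$ and arbitrarily large
graphs of maximum degree at most $d$ in which every set $W$ of at most
half the vertices has at least $\delta|W|$ neighbours outside $W$;
see~\cite{HLW}. Second, by the theorem of Sauer and Spencer~\cite{SS},
two graphs with $N$ vertices and maximum degrees $d_1,d_2$ have
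edge-disjoint copies on a common set of $N$ vertices if $2d_1d_2<N$.

\begin{lemma}\label{lem:graphs}
For all $m,r\geq2$ there are connected graphs $\Gamma$ and $\Delta$ on
the same finite set $I$, with $|I|\geq2$, such that
\begin{enumerate}
\item vertices adjacent in $\Delta$ have distance greater than $m$ in
$\Gamma$;
\item every partition of $I$ into at least two and at most $r$ classes
has two classes that are joined both by an edge of $\Gamma$ and by an
edge of $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a graph $H$, let $H^j$ join the distinct vertices whose distance in
$H$ is at most $j$. Choose $j$ with $(1+\delta)^j>r$. Take an expander
$H$ as above on a set $I$ of $N$ vertices, and put $\Gamma=H^{2j}$.
This graph is connected. The degrees of $\Gamma$ and $\Gamma^m$ are
bounded independently of $N$. For large $N$, the theorem of Sauer and
Spencer gives a copy $\Delta$ of $\Gamma$ on $I$ that shares no edge
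with $\Gamma^m$. This proves (i).

In $H$, the ball of radius $j$ about a nonempty set $W$ has more than
$\min\{r|W|,N/2\}$ vertices. Given a partition as in (ii), let $W_1$ be
a largest class and $W_2$ a largest remaining class. Since
$r|W_1|\geq N$, the ball about $W_1$ has more than $N/2$ vertices. The
ball about $W_2$ has more than $N/2$ vertices or more than
$r|W_2|\geq N-|W_1|$ vertices. In either case the balls meet, so an
edge of $\Gamma$ joins $W_1$ and $W_2$. The argument uses only the sizes
of the classes. It therefore applies to the same two classes in
$\Delta$.
\end{proof}

\section{Directoids of sets and identities in few variables}
\label{sec:sets}

A \emph{rectangle system} consists of disjoint finite sets $X,Y$ and
distinct pairs $(X_i,Y_i)$, $i\in I$, of nonempty sets $X_i\subseteq X$
and $Y_i\subseteq Y$. It is \emph{$m$-sparse} if, whenever $J\subseteq I$
and $|J|\leq m$, every member of each of the indexed families
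$(X_i)_{i\in J}$ and $(Y_i)_{i\in J}$ has a private point.

Let $\mathcal S$ consist of the nonempty subsets of $X$ and the nonempty
subsets of $Y$, and put
$\mathcal S^+=\mathcal S\cup\{X_i\cup Y_i:i\in I\}$. We associate two
capped directoids with the system,
\[
B=\mathcal S\cup\{1,\infty\},\qquad C=\mathcal S^+\cup\{1,\infty\}.
\]
In both, sets are ordered by inclusion. The product of two sets in $B$
is
\[
SS'=
\begin{cases}
S\cup S'&\text{if }S\cap S'\neq\varnothing,\\
1&\text{if }\{S,S'\}=\{X_i,Y_i\}\text{ for some }i,\\
\infty&\text{otherwise.}
\end{cases}
\]
In $C$ it is $S\cup S'$ if this union belongs to $\mathcal S^+$, and is
$\infty$ otherwise.

All elements of $B^\circ$ and $C^\circ$ are closed. By
Lemmas~\ref{lem:member} and~\ref{lem:closed}, to place an $n$-piece in
a variety containing $D_4$ we need only detect its bad pairs. Every set
in an $n$-piece is a union of generators, so the piece contains fewer
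than $2^n$ sets.

\begin{lemma}\label{lem:outside}
For every finite groupoid $R$ and every $m\geq1$, there is an $m$-sparse
rectangle system for which neither $B$ nor $C$ belongs to $\V(R)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cover} to the direct square of the monoid of all
maps $R\to R$, composed from left to right. For
$E=\{i_1<\cdots<i_s\}\subseteq[N]$, put
\[
t_E=(x_0x_{i_1}\cdots x_{i_s})(y_0y_{i_1}\cdots y_{i_s}).
\]
Given an assignment in $R$, let $\nu(i)$ be the pair of right
multiplications by the values of $x_i$ and $y_i$.
By~\eqref{eq:realize}, some $t_E$ with $E\in\F$ has the same value as
$t_{[N]}$. Lemma~\ref{lem:select} shows that every directoid in $\V(R)$
satisfies $\{t_E:E\in\F\}\vdash t_{[N]}$.

Take disjoint sets $X=\{e_0,\ldots,e_N\}$ and $Y=\{f_0,\ldots,f_N\}$.
For $E\in\F$, let $X_E$ and $Y_E$ consist of the points with subscripts
in $E\cup\{0\}$. This system is $m$-sparse, and $(X,Y)$ is not one of
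its pairs. Assign $\{e_0,e_i\}$ to $x_i$ and $\{f_0,f_i\}$ to $y_i$.
In both $B$ and $C$, we obtain $t_E=X_EY_E\neq\infty$ for $E\in\F$,
whereas $t_{[N]}=XY=\infty$.
\end{proof}

\begin{lemma}\label{lem:C}
For a $4^n$-sparse rectangle system, $C$ is $n$-locally in $\V(D_5)$.
\end{lemma}

\begin{proof}
Let $S,S'$ be a bad pair in an $n$-piece $A$. Put $U=S\cup S'$, and let
$J$ consist of those $i$ for which $X_i\cup Y_i$ belongs to $A$ and is
contained in $U$. Then $|J|<2^n$. We shall find $e\in S$ and $f\in S'$,
one in $X$ and one in $Y$, such that no $X_i\cup Y_i$ with $i\in J$
contains both. Private points are taken relative to $J$. Up to symmetry
there are three cases.

Suppose that $S\subseteq X$ and $S'\subseteq Y$. If $J$ has distinct
elements $i,j$, take private points $e$ of $X_i$ and $f$ of $Y_j$. If
$J=\{i\}$, then $U\neq X_i\cup Y_i$, so one of the two points can be
chosen outside $X_i\cup Y_i$. If $J$ is empty, any choice will do.

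Suppose that $S=X_i\cup Y_i$ and $S'\subseteq Y$. Each $j\in J$
satisfies $X_j\subseteq X_i$, so sparseness gives $J=\{i\}$. Since the
pair is bad, $S'\nsubseteq Y_i$. Take $e\in X_i$ and
$f\in S'\setminus Y_i$.

Finally, if $S=X_i\cup Y_i$ and $S'=X_j\cup Y_j$, then $i\neq j$. Take
private points $e$ of $X_i$ and $f$ of $Y_j$.

In each case no set $W\in A$ satisfies $\{e,f\}\subseteq W\subseteq U$.
The map~\eqref{eq:chi}, extended by $1\mapsto1$, is therefore a partial
homomorphism into $D_5$. It sends $S$ to $a$ and $S'$ to $b$.
\end{proof}

Now let $A$ be an $n$-piece of $B$. A bad pair of subsets of $X$, or of
subsets of $Y$, is detected in $D_4$ by Lemma~\ref{lem:closed}(ii). For
a bad pair $S,S'$ with $S\subseteq X$ and $S'\subseteq Y$, put
\begin{equation}\label{eq:J}
J=\{i\in I:X_i,Y_i\in A,\ X_i\subseteq S,\ Y_i\subseteq S'\}.
\end{equation}
Then $|J|\leq4^n$. A nonempty family of sets is \emph{connected} if its
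intersection graph is connected. Call the pair $S,S'$ \emph{critical} if
$|J|\geq2$ and both $(X_i)_{i\in J}$ and $(Y_i)_{i\in J}$ are connected.

\begin{lemma}\label{lem:B}
Let $A$, $S$, $S'$ and $J$ be as above.
\begin{enumerate}
\item Let $D$ be capped. Let $\alpha$ and $\beta$ be maps into $D^\circ$,
defined on the sets of $A$ contained in $S$ and in $S'$, respectively.
Suppose that both take unions of intersecting sets to products, and
that $\alpha(X_i)\beta(Y_i)=1$ for $i\in J$. Then their common extension
that sends all remaining elements of $A^\circ$ to $1$ is a partial
homomorphism.
\item If $S,S'$ is not critical, then a partial homomorphism into $E_5$
detects it.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Products with the factor $1$ are preserved. If two sets intersect,
then either both lie in $S$, or both lie in $S'$, or one of them lies in
neither. In the last case that set and the union are both sent to $1$.
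A product $X_iY_i=1$ in $A$ is preserved by hypothesis if $i\in J$, and
has a factor sent to $1$ if $i\notin J$.

(ii) Let $\alpha(W)=p$ if $W$ is contained in the union of a connected
subfamily of $(X_i)_{i\in J}$, and let $\alpha(W)=a$ otherwise. Let
$\beta$ have constant value $b$. The union of two intersecting sets has
value $p$ exactly when both sets do, so (i) applies with $D=E_5$. The
resulting map detects $S,S'$ unless $\alpha(S)=p$. In that event
$(X_i)_{i\in J}$ is connected and has union $S$. By symmetry, we may also
assume that $(Y_i)_{i\in J}$ is connected and has union $S'$. Since
$SS'\neq1$, we then have $|J|\geq2$, and the pair is critical.
\end{proof}

\begin{proposition}\label{prop:M}
A finite directoid $R$ that satisfies \textup{(L)} but not \textup{(M)}
is nonfinitely based.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:divisors}, $E_5\in\V(R)$. Fix $n\geq1$ and put
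$m=4^n$. It suffices to find a rectangle system such that
$B\notin\V(R)$ and all critical pairs in $n$-pieces of $B$ are detected
in members of $\V(R)$. We distinguish two cases, according as $R$
satisfies the following condition.
\begin{enumerate}
\item[(U)] If $o\leq u,v$ and $o'\leq u',v'$, and if $uu'\leq c$ and
$vv'\leq c$, then $(uv)(u'v')\leq c$.
\end{enumerate}

Suppose first that (U) fails, and take elements witnessing this. By (L),
the subalgebras $P=\{o,u,v,uv\}$ and $Q=\{o',u',v',u'v'\}$ lie below
$c$. Hence $[P,Q]\in\V(R)$ by Lemma~\ref{lem:glue}. Take an $m$-sparse
system as in Lemma~\ref{lem:outside}.

For a critical pair $S,S'$, fix $i_0\in J$ and choose a private point of
each $X_i$, $i\in J$. Label the point chosen for $i_0$ by $u$, the other
chosen points by $v$, and all remaining points of $S$ by $o$. Let
$\alpha(W)$ be the join in $P$ of the labels occurring in $W$. Define
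$\beta$ in the same way from the sets $Y_i$ and the labels $u',v',o'$.
The pair $(\alpha(X_i),\beta(Y_i))$ is $(u,u')$ for $i=i_0$ and $(v,v')$
for the other $i\in J$, so its product in $[P,Q]$ is $1$. Since
$|J|\geq2$, we have $\alpha(S)=uv$ and $\beta(S')=u'v'$. Thus
Lemma~\ref{lem:B}(i) gives a partial homomorphism detecting $S,S'$.

Suppose now that (U) holds. Apply Lemma~\ref{lem:graphs} with
$r=|R|^2$. Let $X$ and $Y$ be the edge sets of $\Gamma$ and $\Delta$.
For a vertex $i$, let $X_i$ and $Y_i$ be the sets of edges at $i$ in
the two graphs. Property (i) of that lemma shows that this is a
rectangle system. It also shows that $\Gamma$ has diameter greater than
two, so that $X_i\neq X$ for every $i$. Moreover, no set of between $2$
and $m$ vertices induces a connected subgraph in both graphs. Hence
$n$-pieces of $B$ have no critical pairs.

It remains to prove that $B\notin\V(R)$. Take variables $x_e$ for
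$e\in X\cup Y$ and $y_i,z_i$ for $i\in I$. Let $s_i$ be obtained by
multiplying $y_i$ successively by all $x_e$ with $e\in X_i$, and let
$t_i$ be obtained in the same way from $z_i$ and $Y_i$. Let $s$ be the
product of all $s_i$, in an order in which each vertex after the first
is adjacent in $\Gamma$ to an earlier one. Define $t$ similarly from the
$t_i$ and $\Delta$. We claim that $R$ satisfies
\begin{equation}\label{eq:merge}
\{s_it_i:i\in I\}\vdash st.
\end{equation}

Fix an assignment in $R$, identify terms with their values, and let
$s_it_i\leq c$ for all $i$. If $e=\{i,j\}$ is an edge of $\Gamma$, then
$x_e\leq s_i,s_j$. So (L) gives $s=\bigvee_{i\in I}s_i$, and likewise
$t=\bigvee_{i\in I}t_i$. Call a nonempty set $W\subseteq I$ \emph{good}
if the joins $s_W=\bigvee_{i\in W}s_i$ and $t_W=\bigvee_{i\in W}t_i$
exist and $s_Wt_W\leq c$. The fibres of $i\mapsto(s_i,t_i)$ partition
$I$ into at most $r$ good sets. Choose a partition into good sets with
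as few classes as possible. If it has more than one class, then two
classes $W,W'$ are joined in both graphs. Thus $s_W,s_{W'}$ have a
common lower bound, and so do $t_W,t_{W'}$. By (L) and (U), the set
$W\cup W'$ is good, contrary to minimality. Therefore $I$ is good, which
proves~\eqref{eq:merge}.

In $B$, assign $\{e\}$ to $x_e$, $X_i$ to $y_i$, and $Y_i$ to $z_i$.
Then $s_it_i=X_iY_i=1$ and $st=XY=\infty$. So~\eqref{eq:merge} fails
in $B$.
\end{proof}

\begin{proposition}\label{prop:J}
A finite groupoid $R$ whose variety contains $E_6$ or $E_7$ is
nonfinitely based.
\end{proposition}

\begin{proof}
Let $D\in\{E_6,E_7\}$ belong to $\V(R)$, and fix $n\geq1$. By a theorem
of Erd\H{o}s~\cite{Erdos}, there is a graph $\Gamma$ on some set $[N]$
with girth greater than $n$ and chromatic number greater than $|R|$.
Define a capped directoid $K$ as follows. Its elements are the nonempty
vertex sets that induce connected subgraphs, together with
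$\hat a,\hat b,1,\infty$. Sets are ordered by inclusion, and the only
other strict relations below $1$ are $\{i\}<\hat a$ for $i\in[N]$. Put
$SS'=S\cup S'$ if this union is connected, and $S\hat a=1$ if
$|S|\geq2$. All other incomparable pairs have product $\infty$.

Put $s=yx_1\cdots x_N$. Under every assignment in $R$, some edge
$\{i,j\}$ has $x_i=x_j$. Consider the terms
\[
t_{ij}=x_ix_jsz\qquad(\{i,j\}\text{ an edge of }\Gamma).
\]
If $R$ is a directoid, then $t_{ij}=sz$ for such an edge, and hence $R$
satisfies $\{t_{ij}\}\vdash sz$. In $K$, the assignment
$x_i\mapsto\{i\}$, $y\mapsto\hat a$, $z\mapsto\hat b$ gives $t_{ij}=1$
and $sz=\infty$. Thus $K\notin\V(R)$.

For an arbitrary groupoid $R$, we modify these terms using the idea of
Lemma~\ref{lem:select}. Put $u_i=x_ix_i$. As in the proof of that lemma,
choose a word $e$ in $z_1,\ldots,z_N$ and $k\geq1$ such that all maps
$R\to R$ satisfy $(ez_ie)^k\approx e$ for $i\in[N]$. Let $s'$ be obtained
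by multiplying $y$ successively by the letters of $e$, with $z_l$
replaced by $u_l$. Let $s'_{ij}$ be obtained in the same way from
$(ez_0e)^k$, with $z_0$ replaced by $x_ix_j$. If $x_i=x_j$ in $R$, then
$s'_{ij}=s'$. By Lemma~\ref{lem:select}, every directoid in $\V(R)$
satisfies $\{s'_{ij}z\}\vdash s'z$, where $\{i,j\}$ ranges over the
edges. The above assignment in $K$ gives $s'=\hat a$ and $s'_{ij}=1$.
Again $K\notin\V(R)$.

Let $A$ be an $n$-piece of $K$. Every singleton in $A$ is a generator,
so the corresponding vertices induce a forest. Colour this forest
properly by $p,q\in D$. Send each singleton to its colour, each larger
set to $pq$, and $\hat a,\hat b,1$ to $a,b,1$. Since $p,q\leq a$ and
$(pq)a=1$ in $D$, this is a partial homomorphism. It detects
$\hat a,\hat b$ and separates $\hat a$ from every other element. All
other elements of $A^\circ$ are closed. Every other bad pair consists of
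a set and $\hat b$, or of two disjoint sets with no edge between them,
and so is covered by Lemma~\ref{lem:closed}(ii). Hence $A\in\V(D)$ by
Lemma~\ref{lem:member}, and $K$ is $n$-locally in $\V(R)$.
\end{proof}

\section{Local finiteness}\label{sec:local}

Fix $n\geq1$. Since free groups are residually finite, there is a finite
group $G$ with elements $g,h$ such that distinct reduced group words in
$g,h$ of length at most $6n$ have distinct values. A word is
\emph{positive} if it contains no inverse letters.

We define a capped directoid $P_G=(\Z\times G)\cup\{1,\infty\}$. The
element $(i,\gamma)$ has \emph{level} $i$, and its two \emph{parents}
are $(i-1,\gamma g)$ and $(i-1,\gamma h)$. The order on $\Z\times G$ is
generated by placing parents below their child. Thus the elements below
$(i,\gamma)$ are the pairs $(i-|w|,\gamma w)$ with $w$ positive. The
product of the two parents of an element is that element. This is
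unambiguous because $g^{-1}h\neq h^{-1}g$. Every other incomparable pair
has product $\infty$. The finite set $\{0\}\times G$ generates an
infinite subalgebra, so $P_G$ is not locally finite.

Let $A$ be an $n$-piece of $P_G$. Split the levels occupied by $A$ into
maximal intervals of consecutive integers. The elements of $A$ with
levels in one such interval form a \emph{block}.

\begin{lemma}\label{lem:blocks}
Every block occupies at most $n$ levels.
\end{lemma}

\begin{proof}
On a fixed level, the pairs of parents are the edges of a disjoint union
of cycles. The length of each cycle is the order of $g^{-1}h$, which
exceeds $3n$. Hence a set of $k$ elements on that level, where
$1\leq k\leq n$, contains at most $k-1$ pairs of parents.

No element of $A$ has a level lower than all levels of generators.
Number the levels of a block $0,1,\ldots$ from the bottom. Suppose that
level $j$ contains $m_j$ elements of $A$, of which $n_j$ are generators.
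Then $m_0=n_0$, and $m_{j+1}\leq m_j-1+n_{j+1}$ provided that
$1\leq m_j\leq n$. Induction gives
$1\leq m_j\leq n_0+\cdots+n_j-j\leq n-j$ for every level $j$ of the
block. Thus $j<n$.
\end{proof}

Let $Z$ be a block with lowest level $i_0$. For $z=(i,\gamma)\in Z$, put
$k(z)=i-i_0+1\in[n]$ and
\[
\sigma(z)=\{\gamma w:w\text{ is positive and }|w|=k(z)\}\subseteq G.
\]
Then $|\sigma(z)|=2^{k(z)}$, the map $\sigma$ preserves order, and
$\sigma(zz')=\sigma(z)\cup\sigma(z')$ if $z,z'\in Z$ are a pair of
parents.

\begin{lemma}\label{lem:anchors}
For all $x,y\in Z$, not necessarily distinct, there are distinct points
$e\in\sigma(x)$ and $f\in\sigma(y)$ such that every $z\in Z$ with
$e,f\in\sigma(z)$ satisfies $z\geq x,y$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the group coordinates of $x$ and $y$. We
take $e=\alpha s$ and $f=\beta t$, for positive words $s$ and $t$ of
lengths $k(x)$ and $k(y)$ to be chosen. If $z\in Z$ has group coordinate
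$\gamma$ and $e,f\in\sigma(z)$, then
\begin{equation}\label{eq:paths}
\alpha s=\gamma v,\qquad\beta t=\gamma w
\end{equation}
for positive words $v,w$ of length $k(z)$. This gives
$\alpha^{-1}\beta=sv^{-1}wt^{-1}$. If $\alpha^{-1}\beta$ is not
represented by a word of length at most $4n$, any choice of $s,t$ will
do: there is no such $z$, and $e\neq f$.

Otherwise let $\rho$ be a reduced word of length at most $4n$
representing $\alpha^{-1}\beta$. Choose $s$ and $t$ so that
$s^{-1}\rho t$ is reduced. If $\rho$ is nonempty, this excludes at most
one first letter for each of $s$ and $t$. If $\rho$ is empty, it
requires their first letters to differ. The word $s^{-1}\rho t$ is
nonempty and has length at most $6n$, so $e\neq f$.

Given~\eqref{eq:paths}, we have $v^{-1}w=s^{-1}\rho t$ in $G$, and hence
in the free group. The reduced form of $v^{-1}w$ is $v_1^{-1}w_1$, where
$v_1$ and $w_1$ are suffixes of $v$ and $w$. It begins with $s^{-1}$ and
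ends with $t$. Therefore $s$ is a suffix of $v$ and $t$ is a suffix of
$w$. Writing $v=us$, we obtain $\alpha=\gamma u$ with $u$ positive of
length $k(z)-k(x)$. Thus $x\leq z$, and similarly $y\leq z$.
\end{proof}

\begin{proposition}\label{prop:seven}
The directoid $P_G$ is $n$-locally in $\V(D_7)$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:member} to the $n$-piece $A$. A map
$A^\circ\to D_7^\circ$ is a partial homomorphism if it preserves the
order and the products of pairs of parents. Such a pair in $A$ lies in
the same block as its product.

Let $x$ belong to a block $Z$, and choose $e,f$ by
Lemma~\ref{lem:anchors} with $y=x$. Define $\varphi_x$ as follows. On
lower blocks its value is $0$. For $z\in Z$, its value is $0$, $p$, $q$
or $a$ according as $\sigma(z)\cap\{e,f\}$ is $\varnothing$, $\{e\}$,
$\{f\}$ or $\{e,f\}$. For $z$ in a higher block, its value is $1$ if
$z\geq x$ and $b$ otherwise. Finally, $\varphi_x(1)=1$. By the choice of
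$e$ and $f$,
\begin{equation}\label{eq:filter}
\varphi_x(z)\geq a\quad\Longleftrightarrow\quad z\geq x.
\end{equation}
The map preserves order within $Z$ and among the higher blocks. It also
preserves comparisons between $Z$ and higher blocks,
by~\eqref{eq:filter} and the relations $0,p,q<b$. It preserves products
of parents in $Z$ because $pq=a$. It does so in higher blocks because an
element of such a block is above $x$ exactly when one of its parents is.
Hence $\varphi_x$ is a partial homomorphism.

By~\eqref{eq:filter} and the equality $\varphi_x(x)=a$, these maps
separate the elements of $A^\circ$. If $x,y$ is a bad pair and $y$ lies
in a higher block than $x$, then $\varphi_x(y)=b$, so $\varphi_x$
detects the pair.

It remains to consider a bad pair $x,y$ in one block $Z$. Choose $e,f$
by Lemma~\ref{lem:anchors}, and put $U=\sigma(x)\cup\sigma(y)$. Suppose
that $\{e,f\}\subseteq\sigma(z)\subseteq U$ for some $z\in Z$. Then $z$
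is strictly above the incomparable elements $x$ and $y$, while
$2^{k(z)}\leq2^{k(x)}+2^{k(y)}$. This forces $k(x)=k(y)=k(z)-1$. So $x$
and $y$ are the parents of $z$, contrary to $xy=\infty$.

Consequently $\chi(\sigma(z))$ is defined by~\eqref{eq:chi} for all
$z\in Z$. Extend this map by $0$ on lower blocks, and by $1$ on higher
blocks and at $1$. The result is a partial homomorphism into the
subalgebra $D_5$ of $D_7$, and it detects $x,y$.
\end{proof}

\begin{proposition}\label{prop:six}
There is a finitely based locally finite variety containing all
directoids of order at most six.
\end{proposition}

\begin{proof}
Let $\W$ consist of the directoids in which the following hold whenever
$o\leq p,q\leq y$ and $pq\leq z$:
\begin{enumerate}
\item[(F1)] $pqy$ is the join of $pq$ and $y$;
\item[(F2)] $yz\leq pqyz$.
\end{enumerate}
The substitutions $p=ox_1$, $q=ox_2$, $y=x_3pq$ and $z=x_4(pq)$ turn
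these conditions into one rule and one inequality. Thus $\W$ is a
finitely based variety.

Suppose that (F1) or (F2) fails. Then $pq\nleq y$, so $p$ and $q$ are
incomparable. Moreover, there are $z\geq pq$ and $c\geq y,z$ with
$yz\nleq c$; for (F1) take $z=pq$, and for (F2) take $c=pqyz$. The
elements $y,z$ are then incomparable, and $o,p,q,y,z,c,yz$ are seven
distinct elements. Hence $\W$ contains every directoid of order at most
six.

Let $A\in\W$ be generated by $k$ elements. We prove by induction on $k$
that $A$ is finite, the case $k=1$ being trivial. Let $H$ consist of the
generators and all products of two elements having no common lower
bound. Two such elements lie in subalgebras generated by disjoint, and
hence proper, subsets of the generating set. By induction, $H$ is
finite. For $u\in A$, put $H(u)=\{v\in H:v\leq u\}$. We claim that
\begin{equation}\label{eq:join}
H(z)\subseteq H(y)\quad\Longrightarrow\quad
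yz\text{ is the join of $y$ and $z$}.
\end{equation}

Suppose instead that $H(z)\subseteq H(y)$, $y,z\leq c$ and $yz\nleq c$.
The set
\[
Y=\{u:y\leq u\leq c,\ uz\nleq c\}
\]
contains $y$. We show that for every $r\leq z$ and $u\in Y$ there is
$u'\in Y$ with $u'\geq u,r$. Use induction on the least length of a term
expressing $r$ in the generators. If $r\in H$, then $r\leq y$ and we take
$u'=u$. Otherwise $r=pq$, where $p$ and $q$ have shorter expressions and
have a common lower bound. Two applications of the induction hypothesis
give $v\in Y$ with $v\geq u,p,q$. Put $u'=pqv$. Then $u'\leq c$ by (F1)
and $vz\leq u'z$ by (F2), so $u'\in Y$. Taking $r=z$ now gives
$u'\in Y$ with $u'z=u'\leq c$, a contradiction. This
proves~\eqref{eq:join}.

Put $A_j=\{u\in A:|H(u)|\leq j\}$, so that $A_0=\varnothing$. Let
$u=yz\in A_j$; then $y,z\in A_j$. If $H(y)$ and $H(z)$ are incomparable,
both are proper subsets of $H(u)$, and $y,z\in A_{j-1}$. Otherwise $u$
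is the join of $y$ and $z$ by~\eqref{eq:join}. Induction on terms shows
that every element of $A_j$ is the join of a set consisting of
generators and products of two elements of $A_{j-1}$. So $A_j$ is finite
whenever $A_{j-1}$ is. Hence $A=A_{|H|}$ is finite.
\end{proof}

\section{The main theorems and their consequences}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $R$ be a finite groupoid with $D_5\in\V(R)$, and let $n\geq1$.
Lemma~\ref{lem:outside} gives a $4^n$-sparse rectangle system with
$C\notin\V(R)$. By Lemma~\ref{lem:C}, the directoid $C$ is $n$-locally
in $\V(R)$. Since $n$ is arbitrary, $R$ is nonfinitely based.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (ii) and (iii) are equivalent by
Proposition~\ref{prop:basis}. Assume (ii). If $R$ is a semilattice, it
generates the trivial variety or the variety of all semilattices, and
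both are finitely based. Otherwise there are $u,v\leq c$ in $R$ with
$uv\nleq c$. Then $\{u,v,c,\infty\}$ is a copy of $D_4$ in $R_c$. Hence
$\V(R)=\V(D_4)$, which is finitely based by
Proposition~\ref{prop:basis}.

Conversely, suppose that (iii) fails. If $R$ fails (L), it is
nonfinitely based by Lemma~\ref{lem:divisors}(i) and
Theorem~\ref{thm:strong}. If it satisfies (L) but not (M), apply
Proposition~\ref{prop:M}. In the remaining case it satisfies (M) but not
(J), and we apply Lemma~\ref{lem:divisors}(iii) and
Proposition~\ref{prop:J}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inherent}]
Let $\W$ be a variety that contains $D_7$ and is defined by identities
in at most $n$ variables. Proposition~\ref{prop:seven} gives
$P_G\in\W$, so $\W$ is not locally finite. Thus $D_7$ is inherently
nonfinitely based. The second assertion follows from
Proposition~\ref{prop:six}.
\end{proof}

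The proof of Theorem~\ref{thm:main} also identifies the varieties that
occur.

\begin{corollary}\label{cor:three}
Exactly three varieties of commutative directoids are both finitely
generated and finitely based: the trivial variety, the variety of
semilattices, and $\V(D_4)$.
\end{corollary}

In the presence of a least element, the classification is simpler.

\begin{corollary}\label{cor:bounded}
A finite commutative directoid with a least element is finitely based if
it is a semilattice, and is strongly nonfinitely based otherwise.
\end{corollary}

\begin{proof}
Such a directoid satisfies (L) exactly when it is a semilattice. If (L)
fails, its variety contains $D_5$ by Lemma~\ref{lem:divisors}(i), and
Theorem~\ref{thm:strong} applies.
\end{proof}

\begin{corollary}\label{cor:orders}
The least orders of a nonfinitely based, a strongly nonfinitely based
and an inherently nonfinitely based commutative directoid are five, five
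and seven, respectively.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:divisors}, a directoid failing (M) or (J) has a
divisor of order at least five. So every directoid of order at most four
is finitely based by Theorem~\ref{thm:main}. The rest follows from
Theorems~\ref{thm:inherent} and~\ref{thm:strong}.
\end{proof}

\begin{remark}
We have not characterized the inherently nonfinitely based finite
commutative directoids. Nor does Theorem~\ref{thm:main} cover the
noncommutative directoids of~\cite{JQ}, although
Theorem~\ref{thm:strong} applies to every finite one whose variety
contains $D_5$.
\end{remark}

\end{document}
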